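\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{N}}
\newcommand{\uV}{\underline{V}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[Fractional Choquard equation]{Multiplicity and concentration for a fractional Choquard equation under Berestycki--Lions conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$
\e^{2s}(-\Delta)^{s}u+V(x)u=\e^{\mu-N}\left(\frac{1}{|x|^{\mu}}*F(u)\right)f(u)\ \mbox{ in }\R^{N},
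$$
where $s\in(0,1]$, $N>2s$, $0<\mu<N$, and $V$ is a positive continuous potential with a well. For small $\e$ we show that the number of positive solutions concentrating at the bottom of the well is at least the Ljusternik--Schnirelmann category of the bottom in a small neighborhood. The nonlinearity is of Berestycki--Lions type and may be merely continuous. No monotonicity or Ambrosetti--Rabinowitz condition is assumed, and critical growth is allowed under an energy condition. In this generality only a cup-length bound was known, for $s=1$. The proof replaces the Nehari manifold by an order-preserving iteration.
\end{abstract}

\maketitle

\section{Introduction}

We study, for small $\e>0$, the positive solutions of
\begin{equation}\label{P}
\e^{2s}(-\Delta)^{s}u+V(x)u=\e^{\mu-N}\left(\frac{1}{|x|^{\mu}}*F(u)\right)f(u)\ \mbox{ in }\R^{N},
\end{equation}
where $s\in(0,1]$, $N>2s$, $0<\mu<N$ and $F(t)=\int_0^tf$. The potential $V$ is continuous, possibly unbounded, and satisfies
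\begin{itemize}
\item[$(V_1)$] $\uV:=\inf_{\R^N}V>0$;
\item[$(V_2)$] $V_0:=\inf_\Lambda V<\min_{\partial\Lambda}V$ for some bounded open set $\Lambda\subset\R^N$.
\end{itemize}
The function $f\not\equiv0$ is continuous and vanishes on $(-\infty,0]$. In terms of the two critical exponents
$$
p=\frac{2N-\mu}{N},\qquad q=\frac{2N-\mu}{N-2s},
$$
the conditions of Berestycki--Lions type \cite{BL,MV1} are
\begin{itemize}
\item[$(f_1)$] $|f(t)|\le C(t^{p-1}+t^{q-1})$ for $t>0$;
\item[$(f_2)$] $F(t)/t^{p}\to0$ as $t\to0^+$, and $F(t)/t^{q}\to0$ as $t\to\infty$.
\end{itemize}
We also need \emph{one} of the following two conditions:
\begin{itemize}
\item[$(f_3)$] for some $b>0$, $f$ does not change sign in $[0,b]$ and $F(b)\ne0$;
\item[$(f_3')$] $\frac12\le s<1$, or $s<\frac12$ and $f\in C^{0,\gamma}_{loc}(\R)$ for some $\gamma\in(1-2s,1]$.
\end{itemize}
Condition $(f_3)$ holds if $f\ge0$. It fails only if $f$ changes sign infinitely often at the point where it starts to be nonzero.

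Equation \eqref{P} describes standing waves of Hartree type in the semiclassical regime. Its limit problem is
\begin{equation}\label{AP}
(-\Delta)^su+au=\left(\frac1{|x|^\mu}*F(u)\right)f(u)\ \mbox{ in }\R^N,\qquad a>0.
\end{equation}
Moroz and Van Schaftingen \cite{MV1} solved \eqref{AP} under $(f_1)$--$(f_2)$ for $s=1$; for $s<1$ see \cite{DSS,CGT0}. For a pure power $F$, these conditions say that the exponent lies in $(p,q)$, and outside this range there is no nontrivial regular solution \cite{DSS}.

Let $M=\{x\in\Lambda:V(x)=V_0\}$ and $M_\delta=\{x\in\R^N:\dist(x,M)\le\delta\}$. As usual, $\cat_{M_\delta}(M)$ is the least number of closed sets, contractible in $M_\delta$, needed to cover $M$. Following Alves and Yang \cite{AY}, Ambrosio \cite{Am} obtained $\cat_{M_\delta}(M)$ positive solutions of \eqref{P}. He assumed that $\mu<2s$, that $V_0=\uV$, that $f(t)/t$ is increasing and tends to $0$ at $0$, that an Ambrosetti--Rabinowitz condition holds, and that $F$ grows more slowly than a power below $2(N-\mu)/(N-2s)$. Upper critical problems were treated by the Nehari method in \cite{ZWZ}, and pure powers with decaying potentials in \cite{MV2,DPY}.

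Without a Nehari manifold, the known estimates involve the cup-length of $M$. The closest result to ours is due to Cingolani and Tanaka \cite{CT}. For $s=1$, bounded $V$, and $f$ positive on $(0,\infty)$ and satisfying $(f_1)$--$(f_2)$, they found $\operatorname{cupl}(M)+1$ solutions. The same bound is known for Schr\"odinger equations with a local nonlinearity \cite{CJT,CG}. Recently Secchi \cite{Se} obtained a category bound for sublinear powers when $s=1$, $\mu=N-2$ and $V$ is a $C^1$ potential with small oscillation.

Our main result gives the category bound under the Berestycki--Lions conditions.

\begin{thm}\label{thm1}
Assume $(V_1)$--$(V_2)$, $(f_1)$--$(f_2)$, and either $(f_3)$ or $(f_3')$. Let $\delta>0$ satisfy $M_\delta\subset\Lambda$. Then for all small $\e>0$ problem \eqref{P} has a set $Z_\e$ of at least $\cat_{M_\delta}(M)$ positive solutions with the following property. If $\e_n\to0$, $u_n\in Z_{\e_n}$ and $x_n$ is a global maximum point of $u_n$, then along a subsequence
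$$
x_n\to x_0\in M,\qquad u_n(x_n+\e_n\,\cdot)\to w\ \mbox{ in }H^s(\R^N)\mbox{ and uniformly},
$$
where $w$ is a positive solution of \eqref{AP} with $a=V_0$. In particular $V(x_n)\to V_0$.

If $(f_3')$ holds and $(f_3)$ fails, then $\cat_{M_\delta}(M)$ can be replaced by any prescribed integer.
\end{thm}

This contains the theorem of \cite{Am} and improves the count in \cite{CT}. For example, let $M\subset\R^7$ be a smoothly embedded Poincar\'e homology sphere and $V=1+\min\{\dist(\cdot,M),1\}$. Then $\operatorname{cupl}(M)+1=2$ over every field, whereas $\cat_{M_\delta}(M)=4$ for small $\delta$ by \cite{GG}.

For $\frac12\le s<1$, Theorem \ref{thm1} requires nothing of $f$ beyond $(f_1)$--$(f_2)$. In the fractional range one case remains open: $s<\frac12$, with $f$ both oscillating so that $(f_3)$ fails and too rough for $(f_3')$. For $s=1$ we always assume $(f_3)$.

To include critical growth, write $|\cdot|_t$ for the $L^t(\R^N)$ norm and put
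$$
[u]=|(-\Delta)^{s/2}u|_2,\qquad \B(g,h)=\iint_{\R^{2N}}\frac{g(x)h(y)}{|x-y|^\mu}\,dx\,dy,\qquad D(u)=\B(F(u),F(u)),
$$
$$
J_a(u)=\frac12[u]^2+\frac a2|u|_2^2-\frac12D(u),\qquad P_a(u)=\frac1q[u]^2+\frac ap|u|_2^2-D(u).
$$
The equation $P_a(u)=0$ is the Pohozaev identity for \eqref{AP}, and
$$
c_a=\inf\{J_a(u):u\in H^s(\R^N)\setminus\{0\},\ P_a(u)=0\}
$$
is the ground state level. Let $\ell_0=\limsup_{t\to0^+}|F(t)|/t^p$ and $\ell_\infty=\limsup_{t\to\infty}|F(t)|/t^q$. Let $C_p$, $C_q$ be the best constants in $\B(|u|^p,|u|^p)\le C_p|u|_2^{2p}$ and $\B(|u|^q,|u|^q)\le C_q[u]^{2q}$. Define
$$
c^*=\min\left\{\frac{p-1}{2p}V_0\left(\frac{V_0}{p\ell_0^2C_p}\right)^{\frac1{p-1}},\ \frac{q-1}{2q}\left(\frac1{q\ell_\infty^2C_q}\right)^{\frac1{q-1}}\right\}.
$$
Under $(f_2)$ we have $c^*=\infty$.

\begin{thm}\label{thm2}
Assume $(V_1)$--$(V_2)$, $(f_1)$, $f\ge0$ and $c_{V_0}<c^*$. Then the first assertion of Theorem \ref{thm1} holds, and moreover $P_{V_0}(w)=0$ and $J_{V_0}(w)=c_{V_0}$.
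\end{thm}

Both ends may be critical here. An example is $f=t^{p-1}+t^{q-1}+\lambda t^{\sigma-1}$ with $p<\sigma<q$ and $\lambda$ large, because $c_{V_0}\to0$ as $\lambda\to\infty$ while $c^*$ does not depend on $\lambda$.

The proof has two main ingredients, both based on the fact that the equation is cooperative when $f\ge0$. First, we decrease the energy by an order-preserving map. Over each point of $M$ we place an increasing curve of dilated ground states. The points of this curve whose orbits stay near the ground states form a nonempty \emph{interval}. We can therefore choose one approximately and continuously over $M$, which is the role usually played by the Nehari projection. Second, the Pohozaev identity is not known for all weak solutions when $f$ is only continuous; see \cite{CGT}. We prove it for the solutions with energy at most $c_a$, by showing that the sup- and inf-convolutions of a solution form a mountain pass path. Sign-changing nonlinearities are then handled by truncation at their zeros.

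Several ideas come from earlier work. The localization near the set of ground states follows \cite{BJ,CJT,CT}, and the barycenter argument follows \cite{BC}. Order-preserving deformations appear in \cite{Ho,Go}, and invariant sets of codimension one for monotone systems in \cite{Ta}. Sup-convolutions are a standard source of subsolutions \cite{CS}, and the energy comparison along them is akin to the calibrations of \cite{CEF}.

Section 2 contains the functional setting, and Section 3 deals with the autonomous problem. In Section 4 we prove the multiplicity result for compactly supported $f$. Section 5 completes the proofs.

\section{Functional setting}

We write $A=(-\Delta)^s$, $2^*_s=\frac{2N}{N-2s}$, $K_u=|x|^{-\mu}*F(u)$ and $\Q(u)=K_uf(u)$. The following facts are standard.
\begin{itemize}
\item The map $g\mapsto|x|^{-\mu}*g$ is bounded from $L^{2/p}$ to its dual $L^{2N/\mu}$, and $\B(g,g)>0$ for $0\neq g\in L^{2/p}$; see \cite{LL,CGT}.
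\item If $(u_n)$ is bounded in $H^s$ and $\sup_y\int_{B_1(y)}u_n^2\to0$, then $u_n\to0$ in $L^t$ for $2<t<2_s^*$ (Lions' lemma, \cite{FQT}).
\item The operators $e^{-\tau A}$ and $(A+a)^{-1}$ are convolutions with positive, radially decreasing, integrable kernels, and $|e^{-\tau A}v|_\infty\le C\tau^{-N/(2st)}|v|_t$ for $t\ge1$.
\item If $u$ is bounded and $Au=g$ in $B_1$, then $\|u\|_{C^\alpha(B_{1/2})}\le C(|u|_\infty+\|g\|_{L^\infty(B_1)})$ for $\alpha<\min\{1,2s\}$. If $u,Au\in C^\alpha(\R^N)$, then $u\in C^{\alpha'}(\R^N)$ for all $\alpha'<\alpha+2s$. See \cite[Propositions 2.8, 2.9]{Si} and \cite[Propositions 2.2, 2.3]{RS}.
\end{itemize}

After rescaling, \eqref{P} becomes
\begin{equation}\label{R}
Au+V(\e x)u=\Q(u).
\end{equation}
Its solutions are the critical points of $I_\e(u)=\frac12\|u\|_\e^2-\frac12D(u)$ on the Hilbert space $H_\e$ of those $u\in H^s$ for which $\|u\|_\e^2:=[u]^2+\int V(\e x)u^2$ is finite.

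We call $f$ \emph{truncated} if it satisfies $(f_1)$ and vanishes outside some interval $[0,b]$. Then $|f(t)|\le C_0|t|^{p-1}$ and $F$ is bounded, so
\begin{equation}\label{est}
|D(u)|\le C|u|_2^{2p},\qquad|\Q(u)|_2\le C|u|_2^{2p-1},\qquad|K_u|_\infty\le C(1+|u|_2^p).
\end{equation}
For the last bound, split the kernel at $|x|=1$ into a function in $L^1$ and one in $L^{2N/\mu}$. This also shows that $K_u$ is uniformly continuous. Moreover $D\in C^1(L^2)$, with gradient $2\Q$. We set $E(u)=\int\Q(u)u$.

For truncated $f$ and $k\in\N$, put $f_k=(f^+)_k-(f^-)_k$, where $g_k(t)=\inf_\tau\{g(\tau)+k|t-\tau|\}$ and $f^\pm=\max\{\pm f,0\}$. Put also $f_\infty=f$. For finite $k$ the function $f_k$ is $2k$-Lipschitz. We have $|f_k|\le|f|$, $f_k\to f$ uniformly, and $f_k\ge0$ if $f\ge0$. An index $k$ on any object means that $f$ is replaced by $f_k$. The bounds \eqref{est} are uniform in $k$. Whenever we write $k_n\to\infty$, the value $k_n=\infty$ is allowed.

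\begin{lem}\label{split}
Let $f$ be truncated. There is $C_1>0$ with the following property. Suppose that $k_n\to\infty$, $v_n\to v$ a.e., $v\in L^2$ and $\zeta:=\limsup|v_n-v|_2<\infty$. Then $\Q_{k_n}(v_n)\rightharpoonup\Q(v)$ in $L^2$, and
$$
\limsup|D_{k_n}(v_n)-D(v)|\le C_1\zeta^{2p},\qquad\limsup|E_{k_n}(v_n)-E(v)|\le C_1\zeta^{2p}.
$$
\end{lem}
\begin{proof}
Let $g_n$ be $F_{k_n}(v_n)$ or $f_{k_n}(v_n)v_n$, and let $g$ be its a.e.\ limit. Then $g_n\rightharpoonup g$ in $L^{2/p}$. The function $(|g_n-g|-2C_0|v_n-v|^p)^+$ is at most $C|v|^p$ and tends to $0$ a.e. Hence $\limsup|g_n-g|_{2/p}\le2C_0\zeta^p$. The two estimates follow on expanding $\B$, since the mixed terms tend to $0$.

For $\phi\in C_c^\infty$ we have $f_{k_n}(v_n)\phi\to f(v)\phi$ in $L^{2/p}$. Together with \eqref{est}, this gives the weak convergence.
\end{proof}

\begin{lem}\label{reg}
Let $f$ be truncated, let $W$ be continuous with $\inf W>0$, and let $u\ne0$ be a finite energy solution of $Au+Wu=\Q(u)$. Then $u$ is continuous, $0\le u\le b$, $u\to0$ at infinity, and
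\begin{equation}\label{heat}
u\le e^{-\tau A}u+\tau|\Q(u)|_\infty\qquad(\tau>0).
\end{equation}
If $s<1$ or $f\ge0$, then $u>0$. If $u_n$ are such solutions for locally uniformly bounded potentials $W_n$, and $u_n\to w$ in $L^2$, then $u_n\to w$ uniformly.
\end{lem}
\begin{proof}
Testing with $u^-$ and $(u-b)^+$ gives $0\le u\le b$. By \eqref{est}, $\Q(u)$ is bounded, so $u$ is locally H\"older continuous. Inequality \eqref{heat} follows from $Au\le\Q(u)$. Since $e^{-\tau A}u$ vanishes at infinity and $\tau$ is arbitrary, so does $u$.

The sequence $(u_n)$ is locally equicontinuous, and $e^{-\tau A}u_n\to e^{-\tau A}w$ uniformly. By \eqref{heat}, $u_n\to0$ at infinity uniformly in $n$. This proves the uniform convergence.

For $s=1$ and $f\ge0$, positivity follows from the strong maximum principle. Let $s<1$ and suppose $u(x_0)=0$. Then the continuous function $Au=\Q(u)-Wu$ vanishes at $x_0$. Take $0\ne\phi\in C_c^\infty$ with $0\le\phi\le u$ and $\phi=0$ near $x_0$. Since $A\phi(x_0)<0$, we have $A(u-\phi)\ge\theta>0$ in a ball $B$ centered at $x_0$. Compare $u-\phi\geq0$ with the solution of $A\psi=\theta$ in $B$, $\psi=0$ outside $B$. This gives $u(x_0)\ge\psi(x_0)>0$, a contradiction.
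\end{proof}

\section{The autonomous problem}

Assume $(f_1)$. Write $\|u\|_a^2=[u]^2+a|u|_2^2$ and $u_t=u(\cdot/t)$, and set
$$
G_a(u)=J_a(u)-\frac12P_a(u)=\frac{q-1}{2q}[u]^2+\frac{p-1}{2p}a|u|_2^2 .
$$
We have $t\frac d{dt}J_a(u_t)=\frac{2N-\mu}2P_a(u_t)$. For $u\ne0$, the function $t^{\mu-2N}P_a(u_t)$ decreases strictly from $+\infty$ to $-D(u)$, while $G_a(u_t)$ increases strictly. Therefore
\begin{equation}\label{ca}
c_a=\inf\{G_a(u):u\ne0,\ P_a(u)\le0\},
\end{equation}
and every minimizer in \eqref{ca} satisfies $P_a=0$. In particular $c_a$ is nondecreasing in $a$. It is finite because $D\not\equiv0$, and positive because $D(u)\le C(\|u\|_a^{2p}+\|u\|_a^{2q})$. Let $c=c_{V_0}$, and let $S$ be the set of minimizers in \eqref{ca} for $a=V_0$.

\begin{lem}\label{cpt}
If $c<c^*$, then every minimizing sequence for \eqref{ca} with $a=V_0$ has a subsequence that converges in $H^s$ after translations. Thus $S$ is nonempty and compact modulo translations. It contains a function $w\ge0$, which can be taken radial and nonincreasing if $f\ge0$.
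\end{lem}
\begin{proof}
We omit the index $V_0$. Let $(u_n)$ be minimizing, with $[u_n]^2\to\alpha_1$ and $|u_n|_2^2\to\alpha_2$. Then $\alpha_1+\alpha_2>0$.

Suppose first that $\sup_y\int_{B_1(y)}u_n^2\to0$. Given $\theta>0$, there is $t_1>0$ such that $|F(u_n)|\le g_n+h_n+C\chi_n$. Here $\chi_n$ is the characteristic function of $\{|u_n|>t_1\}$, and
$$
g_n=(\ell_0+\theta)|u_n|^p(1-\chi_n),\qquad h_n=(\ell_\infty+\theta)|u_n|^q\chi_n .
$$
By Lions' lemma $\chi_n\to0$ in $L^{2/p}$, and so $h_n\to0$ in $L^1$, because $q<2^*_s$. Since $|x|^{-\mu}*g_n$ is bounded in $L^\infty$, we get $\B(g_n,h_n)\to0$. Using $P(u_n)\le0$ and letting $\theta\to0$, we find
$$
\frac{\alpha_1}q+\frac{V_0\alpha_2}p\le\ell_\infty^2C_q\alpha_1^q+\ell_0^2C_p\alpha_2^p .
$$
So either $0<\alpha_1/q\le\ell_\infty^2C_q\alpha_1^q$ or $0<V_0\alpha_2/p\le\ell_0^2C_p\alpha_2^p$. In both cases $c\ge c^*$, a contradiction.

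Hence, after translations and along a subsequence, $u_n\to u\ne0$ weakly and a.e. Put $z_n=u_n-u$. By $(f_1)$, for each $\theta>0$,
$$
|F(u_n)-F(z_n)|\le\theta(|z_n|^p+|z_n|^q)+C_\theta(|u|^p+|u|^q).
$$
The Brezis--Lieb argument \cite{BrL} gives $F(u_n)-F(z_n)\to F(u)$ in $L^{2/p}$, and we also have $F(z_n)\rightharpoonup0$. Therefore
$$
P(u_n)=P(u)+P(z_n)+o(1),\qquad G(u_n)=G(u)+G(z_n)+o(1).
$$
If $P(u)>0$, then $P(z_n)<0$ and $G(z_n)\ge c$ for large $n$, which contradicts $G(u)>0$. So $P(u)\le0$, $G(u)\ge c$, and $z_n\to0$.

Finally, passing to the positive part does not increase $G$ or $P$. If $f\ge0$, the same holds for the symmetric decreasing rearrangement, by the P\'olya--Szeg\H{o} and Riesz inequalities \cite{AL,LL}.
\end{proof}

The next result is what we use in place of a general Pohozaev identity.

\begin{prop}\label{poh}
Let $f\ge0$ be truncated. If $u\ne0$ solves \eqref{AP} and $J_a(u)\le c_a$, then $P_a(u)=0$.
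\end{prop}
\begin{proof}
By Lemma \ref{reg}, $u$ is positive, and both $u$ and $h=\Q(u)\in L^2$ are bounded and uniformly continuous. For $\rho\ge0$ put
$$
\M_\rho g(x)=\sup_{|y|\le\rho}g(x+y),\qquad\M_{-\rho}g(x)=\inf_{|y|\le\rho}g(x+y).
$$
Let $U_\rho=\M_\rho u$ for $\rho\in\R$. This is a nondecreasing family of positive functions, and $U_0=u$.

\smallskip
\noindent{\bf Step 1:} \emph{$U_\rho\in L^2$.}
Write $K_u=K'+K''$, restricting the kernel to $|x|\le1$ and to $|x|>1$. Then $K'\le C\M_1u$ and $\M_2K''\le3^\mu K_u$. Young's inequality gives $K''f(u)\le u+C(K'')^{N/\mu}$, so
$$
h\le C\M_1u+C(K'')^{N/\mu}.
$$
We have $u=\G*h$, where $\G$ is the kernel of $(A+a)^{-1}$. Let $\G''$ be the restriction of $\G$ to $|x|>\theta$. For small $\theta\le1$,
$$
u\le\tfrac12\M_2u+\Psi,\qquad\Psi:=C(\M_1K'')^{N/\mu}+\G''*h .
$$
Here $\M_1\Psi\le CK_u^{N/\mu}+(\M_1\G'')*h\in L^2$, because $\M_1\G''\in L^1$. Covering $B_\rho$ by unit balls, we get $|\M_\rho\Psi|_2\le C(1+\rho)^{N/2}$. Since $u$ is bounded, iteration yields $U_\rho\le\sum_{j\ge0}2^{-j}\M_{\rho+2j}\Psi\in L^2$ for $\rho\ge0$. Consequently $\rho\mapsto U_\rho$ is continuous from $\R$ to $L^2\cap L^\infty$.

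\smallskip
\noindent{\bf Step 2:} \emph{$U_\rho\in H^s$ and, with $e_\rho=|K_{U_\rho}-\M_\rho K_u|$,}
\begin{equation}\label{sub}
J_a'(U_\rho)\phi\le-\int e_\rho f(U_\rho)|\phi|\qquad\mbox{for all }\phi\in H^s\mbox{ with }\rho\phi\ge0 .
\end{equation}
Let $\rho>0$. Given $x$, choose $|y|\le\rho$ with $U_\rho(x)=u(x+y)$. Since $u(\cdot+y)\le U_\rho$,
$$
\tau^{-1}(U_\rho-e^{-\tau A}U_\rho)(x)\le\tau^{-1}(u-e^{-\tau A}u)(x+y).
$$
As $\tau\to0$, the function $\tau^{-1}(u-e^{-\tau A}u)$ converges uniformly to $Au=h-au$, since the latter is bounded and uniformly continuous. Hence, in distributions,
$$
(A+a)U_\rho\le(\M_\rho K_u)f(U_\rho).
$$
As $F$ is nondecreasing, $\M_\rho K_u\le K_{U_\rho}$, so the right side is in $L^2$. Mollifying the inequality and testing it with the mollified $U_\rho$ shows that $U_\rho\in H^s$. Now \eqref{sub} follows by density.

For $\rho<0$ the inequalities are reversed. In that case $z=u-U_\rho\ge0$ satisfies $(A+a)z\le h$, so $z\in H^s$ in the same way. For $\rho=0$ both sides of \eqref{sub} vanish.

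\smallskip
\noindent{\bf Step 3:} \emph{$J_a(U_\rho)$ is nonincreasing as $\rho$ moves away from $0$, and $J_a(U_\rho)<J_a(u)$ for $\rho\ne0$.}
For $v,v'\in H^s$, $z=v'-v$ and $\Delta F=F(v')-F(v)$, we have the identity
$$
2(J_a(v')-J_a(v))=(J_a'(v)+J_a'(v'))z+\int K_v(f(v)z-\Delta F)+\int K_{v'}(f(v')z-\Delta F).
$$
Let $0\le\rho_1<\rho_2$ or $\rho_2<\rho_1\le0$. Partition the interval between them, apply the identity to consecutive functions $U_\rho$, and add. With $\bar U=U_{|\rho_2|}$, the last two integrals contribute at most
$$
2\int K_{\bar U}\min\{\varpi,C_0\bar U^{p-1}\}\,\bar U ,
$$
where $\varpi$ is the largest oscillation of $f$ between consecutive values $v(x)$ and $v'(x)$. This tends to $0$ with the mesh, by dominated convergence. Using \eqref{sub}, we obtain for every closed ball $B$
\begin{equation}\label{drop}
J_a(U_{\rho_2})\le J_a(U_{\rho_1})-(\min e_\rho(x))\int_B|F(U_{\rho_2})-F(U_{\rho_1})|,
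\end{equation}
the minimum being over $x\in B$ and $\rho$ between $\rho_1$ and $\rho_2$. This proves monotonicity.

Let $\rho\ne0$. We claim that $F(U_\rho)$ differs from $F(u(\cdot+y))$ for every $|y|\le|\rho|$. Otherwise $F(u(\cdot+y))$ would lie above, or below, all the functions $F(u(\cdot+y'))$ with $|y'|\le|\rho|$. These have the same norm, so they would coincide. This is impossible, because $F(u)$ is a nonzero element of $L^{2/p}$.

The claim shows that the continuous function $e_\rho(x)$ is positive for $\rho\ne0$. It also shows that $F(U_{\rho_2})\ne F(U_{\rho_1})$ if $\rho_1\ne0$ is close to $0$. So \eqref{drop} gives the strict inequality.

\smallskip
\noindent{\bf Step 4:} \emph{conclusion.}
Suppose $P_a(u)\ne0$. As $\rho\to0$ we have $U_\rho\to u$ in $L^2$ and $J_a(U_\rho)\le J_a(u)$. Hence $U_\rho\to u$ in $H^s$, and $P_a(U_\rho)$ has constant sign near $\rho=0$.

Let $\rho\ne0$. For $\rho'$ near $\rho$, Step 3 gives $J_a(U_{\rho'})\le c_a-\theta$ with a fixed $\theta>0$. The quadratic part of $J_a$ is convex and $D$ is continuous on $L^2$. So $J_a<c_a$ on the segment from $U_\rho$ to $U_{\rho'}$ when $\rho'$ is close to $\rho$. This segment consists of positive functions, so $P_a$ does not vanish on it. Thus $P_a(U_\rho)$ has constant sign on $\R$.

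However, $|U_\rho|_2\to0$ as $\rho\to-\infty$, so $P_a(U_\rho)>0$ there by \eqref{est}. As $\rho\to+\infty$ we have $|U_\rho|_2\to\infty$, so $P_a(U_\rho)=2J_a(U_\rho)-2G_a(U_\rho)<0$. This is a contradiction.
\end{proof}

For sign-changing $f$ we use a variant of the Pohozaev identity in \cite{CGT}, under slightly weaker assumptions.

\begin{lem}\label{poh2}
If $f$ is truncated and $(f_3')$ holds, then every solution of \eqref{AP} satisfies $P_a(u)=0$.
\end{lem}
\begin{proof}
Since $\Q(u)\in L^2$, we have $u\in H^{2s}$. We claim that $u\in H^1_{loc}$, which is clear for $s\ge\frac12$. Let $s<\frac12$. By Lemma \ref{reg}, $Au$ is bounded, so $u\in C^\alpha(\R^N)$ for some $\alpha\in(0,1)$. Splitting the kernel smoothly, we see that $K_u\in C^\alpha$. So $Au\in C^{\gamma\alpha}$, and $u\in C^{\alpha'}$ for all $\alpha'<\gamma\alpha+2s$. As $\gamma\alpha+2s-\alpha\ge\gamma+2s-1>0$, after finitely many steps $u$ is Lipschitz.

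Let $Y(x)=\chi(x/L)x$, where $\chi\in C_c^\infty$ equals $1$ near $0$, and put $z_t=u\circ(\mathrm{id}+tY)^{-1}-u$. Then $|z_t|_2=O(t)$ and $z_t\to0$ in $H^{2s}$, so $[z_t]^2\le|z_t|_2|Az_t|_2=o(t)$. Since $D\in C^1(L^2)$ and $J_a'(u)=0$, it follows that $J_a(u+z_t)=J_a(u)+o(t)$.

On the other hand, we can change variables and differentiate at $t=0$. This multiplies the integrand of $|u|_2^2$ by $\dive Y$, and the integrands of the double integrals $[u]^2$ and $D(u)$ by
$$
\dive Y(x)+\dive Y(y)-\sigma\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2},
$$
with $\sigma=N+2s$ and $\sigma=\mu$ respectively. As $L\to\infty$ these factors stay bounded and tend to $N$ and $2N-\sigma$. Hence $(N-2s)[u]^2+Na|u|_2^2=(2N-\mu)D(u)$.
\end{proof}

\section{Multiplicity results}

Throughout this section we assume $(V_1)$--$(V_2)$, $M_\delta\subset\Lambda$, and
\begin{equation}\label{H}
f\mbox{ is truncated},\qquad c<c^*,\qquad f\ge0\mbox{ or }(f_3')\mbox{ holds}.
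\end{equation}
Let $I_{\e,k}$ be the functional $I_\e$ associated with $f_k$, and put
$$
P_{\e,k}(u)=\frac1q[u]^2+\frac1p\int V(\e x)u^2-D_k(u).
$$

Fix $w\in S$ as in Lemma \ref{cpt}, and fix $\varrho$ with $\Lambda\subset B_\varrho$. Choose $0<m<m'$ such that $m<|v|_2<m'$ for all $v\in S\cup\{w_t:\frac12\le t\le2\}$. Next choose $r>0$ with
\begin{equation}\label{r}
10r<m,\qquad C_1(5r)^{2p-2}\le\uV/4,\qquad200\varrho r^2/m^2\le\delta/8 .
\end{equation}
Finally, choose $R$ such that each $v\in S$ has $L^2$ norm less than $r$ outside some ball of radius $R$, and each $w_t$ with $\frac12\le t\le2$ has $L^2$ norm less than $r$ outside $B_R(0)$. Define
$$
d_\e(u)=\max\Big\{\min_{y\in M_{\delta/2}}\|u\|_{L^2(\R^N\setminus B_R(y/\e))},\ m-|u|_2,\ |u|_2-m'\Big\}.
$$
This function is $1$-Lipschitz on $L^2$, and
\begin{equation}\label{convex}
0\le u_1\le u\le u_2\quad\Longrightarrow\quad d_\e(u)\le\max\{d_\e(u_1),d_\e(u_2)\}.
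\end{equation}
Let $\Upsilon$ be the nearest point projection onto $\overline B_\varrho$, and let $\beta_\e(u)=|u|_2^{-2}\int\Upsilon(\e x)u^2$. By \eqref{r}, if $\e R\le\delta/8$, then
\begin{equation}\label{bar}
d_\e(u)\le5r\quad\Longrightarrow\quad\beta_\e(u)\in M_{3\delta/4}.
\end{equation}

\begin{lem}\label{loc}
Let $\e_n\to0$, $k_n\to\infty$ and $u_n\in H_{\e_n}$, with $d_{\e_n}(u_n)\le5r$ and $\limsup I_{\e_n,k_n}(u_n)\le c$. Assume that
$$
\mbox{\rm(a) }\ P_{\e_n,k_n}(u_n)=0\qquad\mbox{or}\qquad\mbox{\rm(b) }\ \|I'_{\e_n,k_n}(u_n)\|\to0 .
$$
Then, along a subsequence, there are points $y_n\to y\in M$ such that $u_n(\cdot+y_n/\e_n)\to v\in S$ in $H^s$. Moreover $I_{\e_n,k_n}(u_n)\to c$, and $d_{\e_n}(u_n)<r$ for large $n$. In case {\rm(b)}, $v$ solves \eqref{AP} with $a=V_0$.
\end{lem}
\begin{proof}
Let $y_n\in M_{\delta/2}$ attain the minimum in $d_{\e_n}(u_n)$, and put $v_n=u_n(\cdot+y_n/\e_n)$. By \eqref{est}, $\|u_n\|_{\e_n}$ is bounded. Along a subsequence, all the limits below exist, $y_n\to y$, and $v_n\to v$ weakly in $H^s$, in $L^2_{loc}$ and a.e. Put
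$$
a=V(y)\ge V_0,\qquad\zeta=\lim|v_n-v|_2,\qquad\xi=\lim[v_n-v].
$$
Then $\zeta\le5r$ and $|v|_2\ge m-10r>0$. By \eqref{r}, $C_1\zeta^{2p}\le\uV\zeta^2/4$. Also
\begin{equation}\label{low}
\lim[u_n]^2=[v]^2+\xi^2,\qquad\lim\int V(\e_nx)u_n^2\ge a|v|_2^2+\uV\zeta^2 .
\end{equation}

In case (a), Lemma \ref{split} and \eqref{low} give $P_{V_0}(v)\le P_a(v)\le0$. Hence
$$
c\le G_{V_0}(v)\le G_a(v)\le\lim\big(I_{\e_n,k_n}-\tfrac12P_{\e_n,k_n}\big)(u_n)\le c .
$$
Equality holds throughout. By \eqref{low}, this forces $\xi=\zeta=0$, $a=V_0$ and $v\in S$.

In case (b), $v$ solves \eqref{AP} by Lemma \ref{split}, so $E(v)=\|v\|_a^2$. Testing with $u_n$ gives
$$
\|v\|_a^2+\xi^2+\uV\zeta^2\le\lim\|u_n\|_{\e_n}^2\le\|v\|_a^2+C_1\zeta^{2p}.
$$
So $\xi=\zeta=0$ and $J_a(v)=\lim I_{\e_n,k_n}(u_n)\le c\le c_a$. By Proposition \ref{poh} or Lemma \ref{poh2}, $P_a(v)=0$. Thus $c\le G_{V_0}(v)\le G_a(v)=J_a(v)\le c$, and again $a=V_0$ and $v\in S$.

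In both cases $y\in M$. Choose $z$ such that $v$ has $L^2$ norm less than $r$ outside $B_R(z)$. For large $n$ we have $y_n+\e_nz\in M_{\delta/2}$, and so $d_{\e_n}(u_n)<r$.
\end{proof}

For $\eta>0$ set
$$
X_{\e,k}=\{u\in H_\e:d_\e(u)\le5r,\ I_{\e,k}(u)\le c+\eta\}.
$$
By Lemma \ref{loc}(b), there are $\kappa,\eta_0>0$ such that, for $\eta\le\eta_0$, small $\e$ and large $k$,
\begin{equation}\label{grad}
u\in X_{\e,k},\quad d_\e(u)\ge r\quad\Longrightarrow\quad\|I_{\e,k}'(u)\|\ge\kappa .
\end{equation}
Put $\nu=(\uV/8)^{1/2}$. From now on we fix any $\eta\in(0,\eta_0]$ such that
\begin{equation}\label{eta}
2\eta<\nu\kappa r,\qquad\max\{J_{V_0}(w_{1/2}),J_{V_0}(w_2)\}<c-\eta .
\end{equation}
By Lemma \ref{loc}(a), for small $\e$ and large $k$,
\begin{equation}\label{sep}
d_\e(u)\le5r,\quad I_{\e,k}(u)\le c-\eta\quad\Longrightarrow\quad P_{\e,k}(u)\ne0 .
\end{equation}

Let $\omega$ be the product of $w$ with a radial nonincreasing cut-off function, and define
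$$
\Phi(y,t)=\omega\Big(\frac{\cdot-y/\e}{t}\Big),\qquad(y,t)\in M\times[\tfrac12,2].
$$
As $\e\to0$ and $k\to\infty$, the values of $I_{\e,k}$ and $P_{\e,k}$ at $\Phi(y,t)$ converge uniformly to $J_{V_0}(\omega_t)$ and $P_{V_0}(\omega_t)$. So if $\omega$ is close enough to $w$ in $H^s$, then for small $\e$ and large $k$:
\begin{itemize}
\item $\Phi$ is continuous, takes values in $X_{\e,k}$, and satisfies $d_\e(\Phi)\le r$;
\item $I_{\e,k}(\Phi(y,t))<c-\eta$ for $t=\frac12$ and $t=2$;
\item $P_{\e,k}(\Phi(y,\frac12))>0>P_{\e,k}(\Phi(y,2))$;
\item if $f\ge0$, then $\Phi(y,t)$ is nonnegative and nondecreasing in $t$, and $\beta_\e(\Phi(y,t))=y$.
\end{itemize}
Thus there are $\e(\eta)>0$ and $k(\eta)$ such that these properties, together with \eqref{bar}, \eqref{grad} and \eqref{sep}, hold for $\e<\e(\eta)$ and $k\ge k(\eta)$. We fix such an $\e$, and we write $I_k$, $P_k$, $X_k$, $d$ without the index $\e$. The sets $X_k$ are bounded in $H_\e$, uniformly in $k$.

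\begin{lem}\label{PS}
Let $k_n\to\infty$, $u_n\in X_{k_n}$ and $I'_{k_n}(u_n)\to0$. Then a subsequence converges in $H_\e$ to a critical point $u\in X_\infty$ of $I_\e$, and along it $I_{k_n}(u_n)\to I_\e(u)$.
\end{lem}
\begin{proof}
Along a subsequence, $u_n\to u$ weakly in $H_\e$, in $L^2_{loc}$ and a.e. Since $M_{\delta/2}/\e$ is bounded, $\zeta=\lim|u_n-u|_2\le5r$. By Lemma \ref{split}, $u$ is a critical point, and
$$
\uV\zeta^2\le\lim\|u_n-u\|_\e^2=\lim E_{k_n}(u_n)-E(u)\le C_1\zeta^{2p}\le\uV\zeta^2/4 .
$$
So $\zeta=0$, and the assertions follow.
\end{proof}

We now define the iteration. By \eqref{est} there is $K_0$ such that $|K_{k,u}|_\infty\le K_0$ for all $k$ whenever $d(u)\le5r$. For finite $k$ and $\lambda\ge\max\{2kK_0,\uV\}$, define a continuous map $T:H_\e\to H_\e$ by
$$
(A+V(\e x)+\lambda)Tu=\lambda u+\Q_k(u).
$$

\begin{lem}\label{T}
Let $u\in X_k$ and $h=Tu-u$. Then $I_k(u+\theta h)\le I_k(u)$ for $0\le\theta\le1$, and
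\begin{equation}\label{descent}
I_k(u)-I_k(Tu)\ge\max\Big\{\nu\|I_k'(u)\|\,|h|_2,\ \frac{\uV}{4\lambda}\|I_k'(u)\|^2\Big\},\qquad|h|_2\le C\lambda^{-1/2},
\end{equation}
with $C$ independent of $u$, $k$ and $\lambda$. If $f\ge0$, $0\le u\le v$ and $d(u)\le5r$, then $0\le Tu\le Tv$.
\end{lem}
\begin{proof}
Let $n(h)^2=\|h\|_\e^2+\lambda|h|_2^2$. For the associated scalar product, $h$ represents $-I_k'(u)$. Hence
$$
I_k'(u)h=-n(h)^2,\qquad\lambda^{1/2}|h|_2\le n(h)\le\|I_k'(u)\|\le(2\lambda/\uV)^{1/2}n(h).
$$
Since $\B$ is positive semidefinite and $f_k$ is $2k$-Lipschitz,
$$
D_k(u+\theta h)-D_k(u)\ge2\int K_{k,u}\big(F_k(u+\theta h)-F_k(u)\big)\ge2\theta\int\Q_k(u)h-\lambda\theta^2|h|_2^2 .
$$
Thus $I_k(u+\theta h)\le I_k(u)-(\theta-\theta^2/2)n(h)^2$. As $I_k'$ is uniformly bounded on $X_k$, the estimates follow.

If $f\ge0$ and $0\le u\le v$, then
$$
\lambda(v-u)+\Q_k(v)-\Q_k(u)=\lambda(v-u)+K_{k,u}(f_k(v)-f_k(u))+(K_{k,v}-K_{k,u})f_k(v)\ge0 .
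$$
The last assertion now follows from the weak maximum principle.
\end{proof}

In particular, an orbit that starts in $X_k$ stays in $X_k$ as long as $d\le5r$. The constant $\nu$ in \eqref{descent} does not depend on $k$ or $\lambda$, and this is what makes the next estimate useful.

\begin{lem}\label{cross}
Let $\psi$ be $1$-Lipschitz on $L^2$, and let $\|I_k'\|\ge\kappa'$ on $X_k\cap\{\theta<\psi<3\theta\}$. Let $u_i=T^iu_0$. Suppose that $\psi(u_0)\le\theta$ and that $j$ is the first index with $\psi(u_j)\ge3\theta$. If $u_i\in X_k$ and $|u_{i+1}-u_i|_2\le\theta/2$ for $i<j$, then $I_k(u_{j-1})\le I_k(u_0)-\nu\kappa'\theta$.
\end{lem}
\begin{proof}
Let $i<j$ be the last index with $\psi(u_i)\le\theta$. Then $\psi(u_{i+1})\le3\theta/2$ and $\psi(u_{j-1})\ge5\theta/2$. So the steps from $u_{i+1}$ to $u_{j-1}$ have total $L^2$ length at least $\theta$, and each starts in $\{\theta<\psi<3\theta\}$. Now apply \eqref{descent}.
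\end{proof}

The following lemma provides the substitute for the Nehari projection.

\begin{lem}\label{interval}
Let $k\ge k(\eta)$ be finite, and let $\lambda$ be so large that $|Tu-u|_2\le r/2$ on $X_k$. For $y\in M$ put
$$
\Gamma(y)=\{t\in[\tfrac12,2]:d(T^j\Phi(y,t))\le3r\mbox{ for all }j\ge0\}.
$$
Then $\Gamma(y)\ne\emptyset$, and the graph of $\Gamma$ is compact. If $f\ge0$, each $\Gamma(y)$ is an interval.
\end{lem}
\begin{proof}
The graph is closed because $T$ and $\Phi$ are continuous. Fix $y$ and write $u_j=T^j\Phi(y,t)$. Let $\Gamma^\pm$ be the set of those $t$ for which there is $j\ge0$ with
$$
d(u_i)<3r\ \mbox{ for all }i\le j,\qquad I_k(u_j)<c-\eta,\qquad\pm P_k(u_j)>0 .
$$
These sets are open in $[\frac12,2]$, with $\frac12\in\Gamma^+$ and $2\in\Gamma^-$. They are disjoint. Indeed, suppose that two indices $j<j'$ satisfy the first two conditions. The polygonal line through $u_j,\dots,u_{j'}$ lies in $\{d\le4r,\ I_k<c-\eta\}$, so by \eqref{sep} $P_k$ has constant sign on it.

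By connectedness there is $t\notin\Gamma^+\cup\Gamma^-$. Suppose there is a first $j$ with $d(u_j)\ge3r$. Lemma \ref{cross}, \eqref{grad} and \eqref{eta} give
$$
I_k(u_{j-1})\le c+\eta-\nu\kappa r<c-\eta .
$$
By \eqref{sep}, $t\in\Gamma^+\cup\Gamma^-$, a contradiction. Hence $t\in\Gamma(y)$.

Now let $f\ge0$ and $t_1<t<t_2$, with $t_1,t_2\in\Gamma(y)$. By induction on $j$, using Lemma \ref{T} and \eqref{convex}, we obtain
$$
0\le T^j\Phi(y,t_1)\le T^j\Phi(y,t)\le T^j\Phi(y,t_2),\qquad d(T^j\Phi(y,t))\le3r .
$$
So $t\in\Gamma(y)$.
\end{proof}

We shall use Cellina's approximate selection theorem \cite[Chapter 1, \S12, Theorem 1]{AC} in the following form. Let $\Gamma$ assign to each point of a compact metric space $M$ a nonempty subinterval of $[\frac12,2]$, and suppose that its graph is compact. Then every neighborhood of this graph contains the graph of a continuous function $M\to[\frac12,2]$.

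\begin{thm}\label{mult}
For $\e<\e(\eta)$, the functional $I_\e$ has a critical point in $X_{\e,\infty}$. If $f\ge0$, it has at least $\cat_{M_\delta}(M)$ of them.
\end{thm}
\begin{proof}
The functional $I_k$ is bounded below on $X_k$. By \eqref{descent}, $I_k'\to0$ along the orbit of $\Phi(y,t)$ when $t\in\Gamma(y)$. So for each large $k$ there is a point of $X_k$ where $\|I_k'\|\le1/k$. Lemma \ref{PS} gives a critical point.

Let $f\ge0$, and suppose that there are only finitely many critical points $v_1,\dots,v_n$ in $X_\infty$. Choose $\rho>0$ so that the open $L^2$ balls $B(v_i,3\rho)$ are disjoint and avoid $0$, and so that $|\beta_\e-\beta_\e(v_i)|<\delta/4$ on $B(v_i,3\rho)$. By Lemma \ref{PS} there is $\kappa_1>0$ such that, for all large $k$,
$$
\|I_k'\|\ge\kappa_1\quad\mbox{on }X_k\setminus\textstyle\bigcup_iB(v_i,\rho).
$$
Choose $\xi>0$ with $2\xi<\nu\kappa_1\rho$, and put
$$
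O_i=\{u\in H_\e:|u-v_i|_2<\rho,\ |I_k(u)-I_\e(v_i)|<\xi\}.
$$
Again by Lemma \ref{PS}, for large $k$ the norm $\|I_k'\|$ has a positive lower bound on $X_k\setminus\bigcup_iO_i$. Fix such a $k$, and then fix $\lambda$ so that $|Tu-u|_2\le\min\{r,\rho\}/2$ on $X_k$. By \eqref{descent} there is $j_0$ such that every orbit $u_0,\dots,u_{j_0}$ contained in $X_k$ meets $\bigcup_iO_i$.

By Lemma \ref{interval} and Cellina's theorem, there is a continuous function $t:M\to[\frac12,2]$ such that $u_j(y):=T^j\Phi(y,t(y))$ satisfies $d(u_j(y))<4r$ for all $y\in M$ and $j\le j_0$. Define $u_\sigma(y)$ for real $\sigma\in[0,j_0]$ by linear interpolation. By \eqref{bar},
\begin{equation}\label{hom}
\beta_\e(u_\sigma(y))\in M_{3\delta/4},\qquad\beta_\e(u_0(y))=y .
\end{equation}
Let $\Omega_{ij}=\{y\in M:u_j(y)\in O_i\}$ and $\Omega_i=\bigcup_{j\le j_0}\Omega_{ij}$. The sets $\Omega_1,\dots,\Omega_n$ form an open cover of $M$.

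We claim that each $\Omega_i$ is contractible in $M_\delta$. If $y\in\Omega_{ij}\cap\Omega_{ij'}$ with $j<j'$, the energy drops by less than $2\xi$ from $u_j(y)$ to $u_{j'}(y)$. By Lemma \ref{cross} with $\psi=|\cdot-v_i|_2$ and $\theta=\rho$, all the intermediate iterates lie in $B(v_i,3\rho)$. By convexity, so does $u_\sigma(y)$ for $j\le\sigma\le j'$.

Take a partition of unity $(\pi_j)$ on $\Omega_i$ subordinate to $(\Omega_{ij})_j$, and put $\sigma_i(y)=\sum_jj\pi_j(y)$. Then $\sigma_i$ is continuous and $u_{\sigma_i(y)}(y)\in B(v_i,3\rho)$. By \eqref{hom}, the homotopy
$$
(\theta,y)\mapsto\beta_\e\big(u_{\theta\sigma_i(y)}(y)\big),\qquad0\le\theta\le1,
$$
deforms $\Omega_i$, within $M_\delta$, into the ball of radius $\delta/4$ about $\beta_\e(v_i)$. This ball lies in $M_\delta$, and the claim follows.

Shrinking $(\Omega_i)$ to a closed cover of $M$, we conclude that $n\ge\cat_{M_\delta}(M)$.
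\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

We first deduce concentration for truncated nonlinearities.

\begin{prop}\label{trunc}
Assume $(V_1)$--$(V_2)$, $M_\delta\subset\Lambda$ and \eqref{H}. For small $\e$, problem \eqref{P} has a nonempty set $Z_\e$ of positive solutions that concentrate as in Theorem \ref{thm1}, with limits $w\in S$. If $f\ge0$, then $Z_\e$ has at least $\cat_{M_\delta}(M)$ elements.
\end{prop}
\begin{proof}
Every small $\eta$ is admissible in Theorem \ref{mult}. So we may let $\eta$ depend on $\e$, with $\eta\to0$ as $\e\to0$ and $\e<\e(\eta)$. Let $Z_\e$ consist of the functions $u(\cdot/\e)$, where $u$ is a critical point of $I_\e$ in $X_{\e,\infty}$. They are positive by Lemma \ref{reg}.

Let $\e_n\to0$ and $u_n\in Z_{\e_n}$. Apply Lemma \ref{loc}(b) with $k_n=\infty$. Along a subsequence, there are $y_n\to y\in M$ such that $v_n=u_n(y_n+\e_n\cdot)$ converges in $H^s$ to a solution $v\in S$ of the limit problem. By Lemma \ref{reg}, the convergence is uniform, $v>0$, and $v$ vanishes at infinity. Hence the maximum points $z_n=(x_n-y_n)/\e_n$ of $v_n$ are bounded, and we may assume $z_n\to z$. Then $x_n\to y$, and the assertion holds with $w=v(\cdot+z)$.
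\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\chi:\R\to[0,1]$ be continuous and nonincreasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put $f^L(t)=\chi(t/L)f(t)$, and mark the corresponding objects with $L$. Since $0\le F^L\uparrow F$, formula \eqref{ca} gives $c^L\ge c$. Every admissible function in \eqref{ca} can be slightly dilated so that $P_{V_0}<0$, and therefore $c^L\to c$. The threshold $c^*$ does not decrease under this truncation. So $f^L$ satisfies \eqref{H} for large $L$.

We claim that there is $L_1$ with the following property: for all $L\ge L_1$, every $w\in S^L$ that solves the limit problem for $f^L$ satisfies $|w|_\infty<L_1$. Otherwise there are $L_n\to\infty$ and such solutions $w_n$ with $m_n=|w_n|_\infty\to\infty$. Since $P_{V_0}(w_n)\le P_{V_0}^{L_n}(w_n)=0$ and $G_{V_0}(w_n)\to c$, Lemma \ref{cpt} allows us to assume that $(w_n)$ converges in $H^s$, hence in $L^{2^*_s}$.

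By $(f_1)$, with constants independent of $n$,
$$
|F^{L_n}(w_n)|_\infty\le Cm_n^q,\qquad|F^{L_n}(w_n)|_{2/p}\le C,\qquad|f^{L_n}(w_n)|_\infty\le Cm_n^{q-1}.
$$
Splitting the kernel at $|x|=m_n^{-2/(N-2s)}$, we get $|K^{L_n}_{w_n}|_\infty\le Cm_n^{\mu/(N-2s)}$. Consequently
$$
|\Q^{L_n}(w_n)|_\infty\le C_2m_n^{1+4s/(N-2s)}.
$$
Use \eqref{heat} with $\tau=(2C_2)^{-1}m_n^{-4s/(N-2s)}$. For every $l>0$,
$$
\frac{m_n}2\le|e^{-\tau A}w_n|_\infty\le l+Cm_n|(w_n-l)^+|_{2^*_s}.
$$
For a large fixed $l$, the last term is at most $m_n/4$ for all $n$. So $m_n\le4l$, a contradiction. The claim follows.

Take $L_1$ large and apply Proposition \ref{trunc} to $f^{L_1}$. By the claim and the uniform convergence, the solutions are smaller than $L_1$ when $\e$ is small. So they solve \eqref{P}, and their limits solve \eqref{AP} with $a=V_0$ and $P_{V_0}=0$.

Finally, for $L\ge L_1$, a limit $w$ given by Proposition \ref{trunc} for $f^L$ is smaller than $L_1$. It is therefore admissible for $c^{L_1}$. Thus $c\le c^{L_1}\le c^L\to c$, and the limits have energy $c$.
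\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We use the following remark. Suppose that $f(b)=0$ and $f\not\equiv0$ on $[0,b]$. Then $f\chi_{[0,b]}$ is a truncated nonlinearity with $c^*=\infty$, and it inherits $(f_3')$. By Lemma \ref{reg}, the solutions of the corresponding problems take values in $[0,b]$. So they also solve the problems for $f$.

Assume $(f_3)$. The equation is unchanged when $f$ is replaced by $-f$, so we may suppose that $f\ge0$ on the interval given by $(f_3)$. If $f\ge0$ everywhere, Theorem \ref{thm2} applies. Otherwise let $b=\inf\{t:f(t)<0\}$, and apply Proposition \ref{trunc} to $f\chi_{[0,b]}\ge0$.

Now assume that $(f_3')$ holds and $(f_3)$ fails. Let $t_*=\inf\{t:f(t)\ne0\}$. Then $f$ has zeros $b>t_*$ arbitrarily close to $t_*$. Choose one of them, $b_1$. Proposition \ref{trunc} gives a concentrating family of positive solutions $u^1_\e\le b_1$ of \eqref{P}.

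Each uniform limit $w$ of this family satisfies $|w|_\infty>t_*$, since otherwise $f(w)=0$ and so $w=0$. By subsequential convergence, $\liminf_{\e\to0}|u_\e^1|_\infty>t_*$. Choose a zero $b_2$ of $f$ strictly between these two numbers. It yields a second family $u_\e^2$, with $|u^2_\e|_\infty\le b_2<|u_\e^1|_\infty$ for small $\e$. Repeating the argument gives any prescribed number of distinct concentrating solutions for all small $\e$.
\end{proof}

\end{document}
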